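\documentclass[11pt]{amsart}
\usepackage[british]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tors}{tors}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Kbar}{\overline{K}}
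\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Radical Entanglement up to a Uniform Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a commutative connected algebraic group $G$ over a number field $K$, with $\#G[n]=n^s$, and a free subgroup $A\subseteq G(K)$ of finite rank $r$. Tronto bounded the ratios $n^{rs}/[K(n^{-1}A):K(G[n])]$ under three hypotheses on $G$ and $A$. We remove all three and determine the least common multiple of these ratios up to a divisor of $e^{rs}$. The main term measures the divisibility of $A$ along isogenies. The integer $e$ is explicitly bounded in terms of $s$ and of the norms of two places of potentially good reduction. For elliptic curves it can be taken to depend only on $[K:\Q]$, and it is effectively computable.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}

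Throughout, $G$ is a commutative connected algebraic group over a number field $K$, and $A\subseteq G(K)$ is a free subgroup of finite rank $r>0$. Define $s$ by $\#G[n]=n^s$; we exclude the trivial case $s=0$. Adjoining to $K$ all points whose $n$-th multiple lies in $A$ gives a field $K(n^{-1}A)$. We study the integers
\[
\delta_n(A):=\frac{n^{rs}}{[K(n^{-1}A):K(G[n])]}
\]
and their least common multiple $\delta(A)$, which is set to be $\infty$ if they are unbounded.

The finiteness of $\delta(A)$ is governed by the work of Ribet \cite{ribet}, Bertrand \cite{bertrand} and Hindry \cite{hindry} for products of abelian varieties and tori, and by that of Jossen \cite{jossen} for semiabelian varieties. Building on \cite{lt}, Tronto \cite[Theorem 1.1]{tronto} proved that $\delta(A)$ divides $(d_ANM)^{rs}$, provided that there are positive integers $d_A,N,M$ with the following properties:
\begin{enumerate}[(1)]
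\item $d_AA'\subseteq A$, where $A'$ is the saturation of $A$ in $G(K)/G(K)_{\tors}$;
\item for every $\ell$, the $\Z_\ell$-algebra spanned by the $\ell$-adic image of Galois contains $N\Mat_s(\Z_\ell)$;
\item $M$ kills $H^1(\Gal(K(G_{\tors})\mid K),G_{\tors})$.
\end{enumerate}
For an elliptic curve $E$ with $\End_K(E)=\Z$ this gives a bound $(d_AC)^{2r}$, where $C$ depends on $E$ and $K$ in general and is universal if $K=\Q$ \cite[Theorems 1.2 and 1.3]{tronto}.

Complex multiplication over $K$ was then treated in \cite{division}, again with a constant depending on the curve. Lombardo and Tronto \cite{uniform} made the bound over $\Q$ explicit, and indicated how the generalised Riemann hypothesis extends it to a fixed number field with a real place. Richard and Yafaev \cite[Theorem 4.8]{ry} obtained uniformity along a hybrid orbit, with a constant depending on the initial variety, field and points. The survey \cite{lombardo} lists tori and elliptic curves as the only cases with effective bounds.

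In this paper we estimate $\delta(A)$ from both sides, for all $G$ and $A$. The main term is a \emph{divisibility index} $I_A$ which refines $d_A$. To describe it, write the largest semiabelian quotient of $G$ as an extension of an abelian variety $B$ by a torus $S$. We call $G$ \emph{almost split} if this quotient is $K$-isogenous to $B\times S$. Abelian varieties, tori and all groups satisfying (2) are almost split. We write $TX=\varprojlim X[n]$ for the Tate module of a group $X$.

\begin{defi}\label{def:lift}
Let $X$ be a commutative connected algebraic group over $K$ and let $x\in X(K)$. A \emph{lift} of $x$ is a triple $(h,y,m)$ consisting of a $K$-isogeny $h:Y\to X$, a point $y\in Y(K)$ and an integer $m\geq1$ such that $h(y)=mx$. We set
\[
\Lambda(x):=\{t\in TX\mid mt\in h(TY)\text{ for every lift }(h,y,m)\text{ of }x\}.
\]
If $G$ is almost split, take $X=\Hom(A,G)\cong G^r$, let $P\in X(K)$ be the inclusion of $A$, and put $I_A:=[TX:\Lambda(P)]$.
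\end{defi}

Like $d_A$, the index $I_A$ depends only on divisibility relations between $K$-rational points. For groups that are not almost split it also records the divisibility of certain line bundles; see Definition \ref{def:general}. Our first result is the following (see Lemma \ref{lem:frob} and Theorem \ref{thm:general}).

\begin{thm}\label{thm:A}
For every commutative connected algebraic group $G$ over $K$ there is an explicit integer $e\geq1$ with the following property. For every free subgroup $A\subseteq G(K)$ of finite rank $r>0$, either $\delta(A)$ and $I_A$ are both infinite, or
\[
I_A\ \big|\ \delta(A)\ \big|\ e^{rs}I_A .
\]
If $B$ has potentially good reduction at two places of the splitting field of $S$ with distinct residue characteristics and norm at most $q$, then $e\leq q^{612s^6}$.
\end{thm}

Under (1) and (2) the index $I_A$ divides $[A':A]^sN^{rs}$, and hence $(d_AN)^{rs}$, by Proposition \ref{prop:compare}. An error of the shape $q^{cr}$ cannot be avoided, already for $\G_m$ (Example \ref{exa:sharp}). For almost split groups we also obtain each individual degree, even when $\delta(A)$ is infinite (see Theorem \ref{thm:split}).

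\begin{thm}\label{thm:B}
Suppose that $G$ is almost split, and let $\Lambda_n$ be the image of $\Lambda(P)$ in $X[n]$. For every $n\geq1$, each of the integers $[K(n^{-1}A):K(G[n])]$ and $\#\Lambda_n$ divides $e^{rs}$ times the other.
\end{thm}

For elliptic curves the dependence on $q$ disappears. If $\End_K(E)=\Z$, let $m_E$ be the least common multiple of the degrees of the finitely many cyclic $K$-isogenies from $E$. The next result follows from Theorem \ref{thm:uniform} and Proposition \ref{prop:ellindex}.

\begin{thm}\label{thm:C}
For every $d\geq 1$ there is an effectively computable integer $C(d)$ such that, for every elliptic curve $E$ over a number field $K$ of degree at most $d$, the divisibilities of Theorems \ref{thm:A} and \ref{thm:B} hold with $C(d)$ in place of $e$. Moreover, if $\End_K(E)=\Z$:
\begin{enumerate}[(a)]
\item for every prime $\ell$ such that $E[\ell]$ is absolutely irreducible,
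\[
0\leq v_\ell(\delta(A))-2v_\ell([A':A])\leq 2r\,v_\ell(C(d));
\]
\item if $r=1$ or $K$ has a real place, then $\delta(A)$ divides $[A':A]^2\,(m_EC(d))^{2r}$.
\end{enumerate}
\end{thm}

Isogenies have to be taken into account here. We show in Corollary \ref{cor:equiv} that a bound $(d_AC)^2$ in rank one, with $C$ depending only on $d$, is equivalent to the uniform boundedness of cyclic isogenies in degree $d$. We do not prove that conjecture. Nor do we know whether the error in Theorem \ref{thm:A} can be bounded in terms of $r$, $s$ and $d$ for every $G$; see Remark \ref{rem:open}.

The usual way to control the group in (3) is to find homotheties in the image of Galois, as in \cite{tronto,uniform}. We use none. Instead we compare the eigenvalues of one Galois element on the Tate module with its eigenvalues in the adjoint action. With $\Q_\ell$-coefficients this idea is due to Serre \cite{serre}, and a version modulo $\ell$ for elliptic curves appears in \cite{lw}. We make it integral, adelic and independent of the size of the image of Galois.

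\subsection{Notation}

We write $\Gal_K=\Gal(\Kbar\mid K)$, and $\chi_\ell$ for the $\ell$-adic cyclotomic character. Cohomology is continuous, and isogenies are taken between commutative connected groups. The splitting field of $S$ is $K_S$, and we put $K_\infty=K(G_{\tors})$ and $K_0=K((B\times S)_{\tors})$. With $g=\dim B$ we have $s=2g+\dim S$. A group and its largest semiabelian quotient have the same Tate module. We identify $TX/nTX$ with $X[n]$, and write $\hat\Z(1)=T\G_m$.

\subsection{Structure of the paper}

Section \ref{sec:groups} bounds the cohomology of closed subgroups of $\GL_s(\hat\Z)$. In Section \ref{sec:split} we define $e$ and treat almost split groups. The remaining groups are the subject of Section \ref{sec:general}, and uniformity in the degree is proved in Section \ref{sec:elliptic}.

\section{Group-theoretic preliminaries}\label{sec:groups}

Fix a prime $\ell$. Put $\ell_*=\ell$ if $\ell$ is odd and $\ell_*=4$ if $\ell=2$.

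\subsection{Finite groups and powerful groups}

\begin{thm}[{Guralnick \cite[Theorem A]{guralnick}}]\label{thm:guralnick}
If a finite group has no non-trivial normal $\ell$-subgroup, then its faithful representations over $\F_\ell$ of dimension at most $\ell-2$ are semisimple.
\end{thm}

A pro-$\ell$ group is \emph{powerful} if its commutators lie in the closed subgroup generated by the $\ell_*$-th powers.

\begin{lem}\label{lem:powerful}
Let $U$ be a closed subgroup of $1+\ell_*\Mat_m(\Z_\ell)$.
\begin{enumerate}[(1)]
\item The group $U$ has a powerful open characteristic subgroup of index dividing $\ell^{m^2(m+2)}$.
\item If $U$ is powerful, then $\log U$ is a $\Z_\ell$-submodule of $\Mat_m(\Z_\ell)$.
\end{enumerate}
\end{lem}
\begin{proof}
The rank of $U$ is at most $m^2$ \cite[Theorem 5.2]{ddms}. A pro-$\ell$ group of rank at most $k$ has a powerful open characteristic subgroup of index at most $\ell^{k(1+\lceil\log_2k\rceil)}$ \cite[Theorem 3.10]{ddms}. Since $m^2\leq2^{m+1}$, this gives (1).

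If $U$ is powerful, its $\ell^n$-th powers form a subgroup \cite[Theorem 3.6]{ddms}. So for $x,y\in U$ the closed set $\log U$ contains the elements $\ell^{-n}\log(x^{\ell^n}y^{\ell^n})$. They converge to $\log x+\log y$, and (2) follows.
\end{proof}

\subsection{Cohomology of adelic matrix groups}

Let $H\subseteq\GL_s(\hat\Z)$ be a closed subgroup, $H_\ell$ its image in $\GL_s(\Z_\ell)$, and $R\subseteq\Mat_s(\Z_\ell)$ the $\Z_\ell$-algebra spanned by $H_\ell$. Fix $F\in H_\ell$ and a polynomial $Q\in\Z_\ell[x]$ that annihilates the automorphism $\Ad F:u\mapsto FuF^{-1}$ of $R$. Put
\[
\Psi(x):=\prod_{k=1}^s(x^k-1).
\]
In this subsection $M$ denotes an $R$-module of finite cardinality. By the Cayley--Hamilton theorem, an element of $M$ killed by some $u\in R$ is killed by $\det u$, and $(\det u)M\subseteq uM$.

We start with the contribution of the primes other than $\ell$.

\begin{lem}\label{lem:horizontal}
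Let $\ell^a$ be the largest power of $\ell$ not exceeding $s$. For every $\xi\in H^1(H,M)$, the class $\ell^a\det\Psi(F)\cdot\xi$ is inflated from $H^1(H_\ell,M)$.
\end{lem}
\begin{proof}
The restriction of $\xi$ to $H'=\ker(H\to H_\ell)$ is an $H$-equivariant homomorphism $u:H'\to M$. By inflation-restriction it suffices to show that $\ell^a\Psi(F)$ kills its image. Let $\Sigma$ be a Sylow pro-$\ell$ subgroup of $H'$, so that $u(H')=u(\Sigma)$. By the Frattini argument, $F$ has a preimage $F'\in H$ that normalises $\Sigma$.

For $p\neq\ell$, the image $\Sigma_p$ of $\Sigma$ in $\GL_s(\Z_p)$ is a finite $\ell$-group. It therefore consists of monomial matrices in a suitable basis of $\overline{\Q}_p^{\,s}$. The $\ell^a$-th powers of its elements are diagonal, so they generate an abelian characteristic subgroup $D_p$. The element $F'$ permutes the characters of $D_p$ occurring in $\overline{\Q}_p^{\,s}$. There are at most $s$ of them, and they separate the elements of $D_p$. Hence $\Psi(\Ad F')$ kills $D_p$.

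Now let $x\in\Sigma$. Arguing in each component, we see that the conjugates of $x^{\ell^a}$ by powers of $F'$ generate an abelian subgroup of $\Sigma$ killed by $\Psi(\Ad F')$. Applying $u$ gives $\ell^a\Psi(F)u(x)=0$.
\end{proof}

\begin{lem}\label{lem:large}
If $\ell\geq s+3$ and $\det Q(F)\in\Z_\ell^\times$, then $H^1(H_\ell,M)=0$.
\end{lem}
\begin{proof}
We may assume that $M$ is simple. Let $J$ be the Jacobson radical of $R$ and let $U_k=H_\ell\cap(1+J^k)$. The group $U_1$ acts trivially on $M$. Suppose that $u:U_1\to M$ is a non-zero continuous equivariant homomorphism, and take $k$ maximal with $u(U_k)\neq0$. The group $U_k/U_{k+1}$ embeds equivariantly in $J^k/J^{k+1}$, so $Q(F)$ kills $u(U_k)$. This contradicts the invertibility of $Q(F)$. Thus $H^1(H_\ell,M)=H^1(H_\ell/U_1,M)$.

Let $W$ be the semisimplification of the $R$-module $\F_\ell^s$. Its annihilator contains $J$ and consists of topologically nilpotent elements, so it equals $J$. It follows that $M$ is a direct summand of $W$ and that $H_\ell/U_1$ acts faithfully on $W$. As $W$ is semisimple, this group has no non-trivial normal $\ell$-subgroup. By Theorem \ref{thm:guralnick} every extension of $\F_\ell$ by $W$ splits, that is, $H^1(H_\ell/U_1,W)=0$.
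\end{proof}

For the remaining primes we linearise cocycles by taking logarithms.

\begin{lem}\label{lem:small}
The group $H^1(H_\ell,M)$ is killed by $\ell^{s^3+4s^2+2}\det(F-1)\det Q(F)$.
\end{lem}
\begin{proof}
The normal subgroup $H_\ell\cap(1+\ell_*R)$ has index at most $\ell^{2s^2}$ in $H_\ell$. By Lemma \ref{lem:powerful} it contains a powerful open subgroup $U$, normal in $H_\ell$, with $v_\ell([H_\ell:U])\leq s^3+4s^2$.

After multiplication by $\det(F-1)$, any class is represented by a cocycle $c$ with $c(F)=0$. Such a cocycle satisfies $c(FxF^{-1})=Fc(x)$. By restriction and corestriction, it is enough to prove that $\ell_*\det Q(F)\cdot c$ vanishes on $U$.

Write $M=M_0/M_1$, where $M_0$ is a free $R$-module of finite positive rank. Consider the closed subgroups of $M_0\rtimes U$
\[
\tilde U=\{(m,x)\mid m+M_1=\ell_*c(x)\},\qquad
U'=\{(\ell_*m,x)\mid m+M_1=c(x)\}.
\]
We have $\tilde U=M_1U'$ and $M_1\cap U'=\ell_*M_1$. Since $U\subseteq1+\ell_*R$ acts trivially on $M_1/\ell_*M_1$, the quotient
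\[
\tilde U/\ell_*M_1\cong(M_1/\ell_*M_1)\times U
\]
is powerful. The elements of $\ell_*M_1$ are $\ell_*$-th powers in $\tilde U$, so $\tilde U$ is powerful too.

The matrices $\left(\begin{smallmatrix}x&m\\0&1\end{smallmatrix}\right)$ give a faithful action of $\tilde U$ on $\ell_*^{-1}M_0\oplus\Z_\ell$ that is trivial modulo $\ell_*$. In this representation
\[
\log(m,x)=(\theta(x)m,\log x),\qquad\text{where}\quad
\theta(x)=\sum_{k\geq0}\frac{(1-x)^k}{k+1}\in1+\ell R .
\]
By Lemma \ref{lem:powerful}(2), both $\log\tilde U$ and $\log U\subseteq R$ are $\Z_\ell$-modules. Therefore the map
\[
D:\log U\longrightarrow M,\qquad \log x\longmapsto\ell_*\theta(x)c(x)
\]
is $\Z_\ell$-linear. It satisfies $D\circ\Ad F=F\circ D$, so its image is killed by $Q(F)$, and hence by $\det Q(F)$. We conclude because $\theta(x)\in R^\times$.
\end{proof}

\begin{thm}\label{thm:cohomology}
Suppose that $w=v_\ell(\det\Psi(F)\det Q(F))$ is finite. Then $H^1(H,M)$ is killed by $\ell^{2w+7s^3}$. It vanishes if $w=0$ and $\ell\geq s+3$.
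\end{thm}
\begin{proof}
Combine the three lemmas. Note that $\det(F-1)$ divides $\det\Psi(F)$, that $a+s^3+4s^2+2\leq7s^3$ because $a\leq s-1$, and that $a=0$ if $\ell>s$.
\end{proof}

\section{Entanglement for almost split groups}\label{sec:split}

\subsection{The entanglement group}

Let $X$ be a commutative connected algebraic group over $K$ and let $x\in X(K)$. A compatible system of division points $(x_n)$ of $x$ defines a cocycle
\[
c_x:\Gal_K\longrightarrow TX,\qquad\sigma\longmapsto(\sigma x_n-x_n)_n .
\]
On the subgroup fixing $X_{\tors}$ it is a homomorphism, independent of the choices, and additive and functorial in $x$.

For arbitrary $G$, take $X=\Hom(A,G)$ and let $P\in X(K)$ be the inclusion. Following \cite{tronto} we put
\[
V(A):=c_P(\Gal_{K_\infty}),\qquad\Ent(A):=TX/V(A).
\]
The group $V(A)$ is closed and Galois-stable. Let $V_n$ be the image of $c_P(\Gal_{K(G[n])})$ in $X[n]$. It is isomorphic to $\Gal(K(n^{-1}A)\mid K(G[n]))$, so $\delta_n(A)=[X[n]:V_n]$. One half of the next lemma is \cite[Lemma 5.7]{tronto}.

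\begin{lem}\label{lem:lcm}
We have $\delta(A)=\#\Ent(A)$.
\end{lem}
\begin{proof}
Since $V_n$ contains the image of $V(A)$, the group $X[n]/V_n$ is a quotient of $\Ent(A)$. Conversely, let $W=V(A)+mTX$ with $m\geq1$. The set $c_P^{-1}(W)$ is an open subgroup containing $\Gal_{K_\infty}$. So it contains $\Gal_{K(G[n])}$ for some multiple $n$ of $m$, and then $[TX:W]$ divides $\delta_n(A)$. The lemma follows by varying $m$.
\end{proof}

\subsection{The constant \texorpdfstring{$e$}{e}}

Let $\sigma\in\Gal_{K_S}$. Denote by $\alpha_1,\dots,\alpha_{2g}$ its eigenvalues on $T_\ell B$. It acts on $T_\ell S$ as the scalar $\chi_\ell(\sigma)$, and we put $\alpha_i=\chi_\ell(\sigma)$ for $2g<i\leq s$. Define
\[
Q_\sigma(x):=(x-1)\prod_{j,k=1}^{2g}(\alpha_kx-\alpha_j),\qquad
\Delta_\ell(\sigma):=\prod_{i=1}^s\Psi(\alpha_i)Q_\sigma(\alpha_i)\in\Z_\ell .
\]

\begin{defi}\label{def:e}
Let $w_\ell$ be the minimum of $v_\ell(\Delta_\ell(\sigma))$ for $\sigma\in\Gal_{K_S}$. We set
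\[
\rho:=\prod_\ell\ell^{w_\ell},\qquad e_0:=\bigl((s+2)!\,\rho\bigr)^{9s^3},\qquad e:=e_0^4 .
\]
\end{defi}

\begin{lem}\label{lem:frob}
These numbers are finite. For $q$ as in Theorem \ref{thm:A} we have $\rho\leq q^{14s^3}$ and $e\leq q^{612s^6}$.
\end{lem}
\begin{proof}
Let $v$ be a place of $K_S$ of norm $q_v\leq q$ where $B$ has potentially good reduction, and let $\sigma$ be a Frobenius element at $v$. For $\ell\nmid q_v$, the characteristic polynomial of $\sigma$ on $T_\ell B$ lies in $\Z[x]$, is independent of $\ell$, and has roots of absolute value $\sqrt{q_v}$ \cite[Theorem 3]{st}. Also $\chi_\ell(\sigma)=q_v$. Hence $\Delta_\ell(\sigma)$ is an integer $\Delta_v$ independent of $\ell\nmid q_v$. It is non-zero, because $|\alpha_i|>1$ while the roots of $\Psi Q_\sigma$ have absolute value $1$.

From $|\Psi(\alpha_i)|\leq q^{2s^2}$ and $|Q_\sigma(\alpha_i)|\leq q^{2+3s^2}$ we get $|\Delta_v|\leq q^{7s^3}$. If $v'$ is another such place, of different residue characteristic, then $\rho$ divides $\Delta_v\Delta_{v'}$. Finally $(s+2)!\leq q^{3s^3}$, so $e\leq q^{17s^3\cdot36s^3}$.
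\end{proof}

\begin{prop}\label{prop:kill}
Let $X$ be a commutative connected algebraic group over $K$ whose largest semiabelian quotient is $K$-isogenous to $B^a\times S^b$ for some $a,b\geq0$. Then $e_0$ kills $H^1(\Gal(K_0\mid K),M)$ for every finite quotient $M$ of the Galois module $TX$.
\end{prop}
\begin{proof}
View $H=\Gal(K_0\mid K)$ inside $\GL_s(\hat\Z)$ through its action on $T(B\times S)$, and fix $\ell$. The lattice $T_\ell X$ is Galois-stable in $(T_\ell B^a\oplus T_\ell S^b)\otimes\Q$. Hence the $\ell$-part of $M$ is a module over the algebra $R$ of Section \ref{sec:groups}. If $\sigma\in\Gal_{K_S}$, then $Q_\sigma$ annihilates $\Ad\sigma$ on $\End(T_\ell B)\times\End(T_\ell S)$, which contains $R$. So Theorem \ref{thm:cohomology} applies with $w=w_\ell$. If $\ell\nmid e_0$ it shows that the $\ell$-part of the cohomology vanishes. Otherwise $v_\ell(e_0)\geq9s^3\max(1,w_\ell)\geq2w_\ell+7s^3$.
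\end{proof}

In particular, for almost split groups condition (3) of the introduction always holds, with the integer $e_0$.

\subsection{Descent of division points}

\begin{prop}\label{prop:descent}
Let $X$ be as in Proposition \ref{prop:kill}, let $x\in X(K)$ and put $V=c_x(\Gal_{K_0})$.
\begin{enumerate}[(1)]
\item For every $n\geq1$ the point $x$ has a lift $(h,y,e_0)$ with $h(TY)=V+nTX$.
\item We have $e_0\Lambda(x)\subseteq V\subseteq\Lambda(x)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $C$ be the image of $V$ in $X[n]$. It is Galois-stable, so we can form the quotient $f:X\to Y=X/C$ over $K$. Define $h:Y\to X$ by $hf=n$. Then also $fh=n$, and
\[
h(TY)=\{t\in TX\mid f(t)\in nTY\}=V+nTX .
\]
The cocycle with values in $X[n]/C$ induced by $c_x$ is inflated from $\Gal(K_0\mid K)$. By Proposition \ref{prop:kill} there is $t\in X[n]$ such that
\[
e_0(\sigma x_n-x_n)\equiv\sigma t-t\pmod C\qquad\text{for all }\sigma\in\Gal_K .
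\]
The point $y=f(e_0x_n-t)$ is therefore $K$-rational, and $h(y)=e_0x$. This proves (1).

By (1) we have $e_0\Lambda(x)\subseteq\bigcap_n(V+nTX)=V$. For any lift $(h,y,m)$, the group $\Gal_{K_0}$ acts trivially on $TX$ and $TY$, so that $mc_x=h\circ c_y$ on it. Hence $V\subseteq\Lambda(x)$.
\end{proof}

\begin{thm}\label{thm:split}
Suppose that $G$ is almost split. Then
\[
e_0\Lambda(P)\subseteq V(A)\subseteq\Lambda(P),
\]
and for every $n\geq1$ we have $e_0\Lambda_n\subseteq V_n$ and $e_0V_n\subseteq\Lambda_n$.
\end{thm}
\begin{proof}
Here $K_\infty=K_0$, so the first assertion is Proposition \ref{prop:descent}(2). If $C$ is the image of $V(A)$ in $X[n]$, we get $e_0\Lambda_n\subseteq C\subseteq V_n$. The congruence in the previous proof, applied to the elements $\sigma$ that fix $X[n]$, gives $e_0V_n\subseteq C\subseteq\Lambda_n$.
\end{proof}

All these groups are topologically generated by $rs$ elements. So Theorem \ref{thm:B} follows, and by Lemma \ref{lem:lcm} so does Theorem \ref{thm:A} for almost split groups.

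\subsection{Comparison with the divisibility parameter}

Write $T=TG$, so that $TX=\Hom(A,T)$. If $[A':A]$ is finite, then $\Hom(A',T)$ is a subgroup of index $[A':A]^s$ in $TX$.

\begin{prop}\label{prop:compare}
Suppose that $G$ is almost split and that $[A':A]$ is finite. Then $\Lambda(P)\subseteq\Hom(A',T)$. If the $\Z_\ell$-algebra spanned by $\Gal_K$ in $\End(T_\ell G)$ contains $N\End(T_\ell G)$, then the $\ell$-part of $\Lambda(P)$ contains $N\Hom(A',T_\ell G)$. In particular, if this holds for all $\ell$, then
\[
[A':A]^s\ \big|\ I_A\ \big|\ [A':A]^sN^{rs}.
\]
\end{prop}
\begin{proof}
Let $h:\Hom(A',G)\to X$ be the restriction, and let $y:A'\to G(K)$ be a section of the quotient by torsion. Then $h(y)-P$ has finite order $m$, and $(mh,y,m)$ is a lift of $P$. This gives the first inclusion.

Now let $(h,y,m)$ be any lift, and put $\Omega=m^{-1}h(TY)\subseteq TX\otimes\Q$. The $\End_{\hat\Z}(T)$-module generated by $\Omega$ is commensurable with $TX$. By Morita equivalence it equals $\Hom(A'',T)$ for a lattice $A''\subseteq A\otimes\Q$. Regard $m^{-1}h$ as a quasi-isogeny $Y\to\Hom(A'',G)$. It maps Tate module into Tate module, so it is a homomorphism. The image of $y$ is a homomorphism $A''\to G(K)$ that agrees with $P$ after tensoring with $\Q$. Thus $A''\subseteq A'$. As the $\ell$-part $\Omega_\ell$ is Galois-stable, we obtain
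\[
N\Hom(A',T_\ell G)\subseteq N\Hom(A'',T_\ell G)=N\End(T_\ell G)\,\Omega_\ell\subseteq\Omega_\ell .
\]
Intersecting over all lifts concludes the proof.
\end{proof}

\begin{exa}\label{exa:sharp}
Let $n\geq2$, $K=\Q(\zeta_n)$ and $G=\G_m$. Choose distinct primes $p_1,\dots,p_r\equiv1\pmod n$ and places $v_i$ of $K$ above them. Write the subextension of degree $n$ of $K(\zeta_{p_i})\mid K$ as $K(\sqrt[n]{a_i})$. It is totally ramified at $v_i$ and unramified at $v_j$ for $j\neq i$, so the matrix $(v_j(a_i))$ is invertible modulo $n$. Hence $A=\langle a_1,\dots,a_r\rangle$ is free of rank $r$, and $I_A=[A':A]$ is prime to $n$. On the other hand $V(A)\subseteq nTX$, so $n^r$ divides $\delta(A)/I_A$.

By Linnik's theorem there are two primes congruent to $1$ modulo $n$ below $q=n^c$, for an absolute constant $c$. They split completely in $K$, so this $q$ is admissible in Theorem \ref{thm:A}, and $\delta(A)/I_A\geq q^{r/c}$.
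\end{exa}

\section{Entanglement for arbitrary groups}\label{sec:general}

In this section $G$ is not almost split, so that $B$ and $S$ are non-zero. The field $K_\infty$ contains all roots of unity, by the Weil pairing on $B$. Since it contains $K(S_{\tors})$, it also contains $K_S$. We replace $K$ by $K_S$, the group $X=\Hom(A,G)$ by its largest semiabelian quotient, and $P$ by its image. This changes neither $V(A)$ nor $e$. Now $X$ is an extension of $B_X\cong B^r$ by a split torus $S_X\cong S^r$.

\subsection{The Poincar\'e bundle}

We recall some standard facts; see \cite[\S10.2]{deligne} and \cite[\S20]{mumford}. Line bundles on abelian varieties are rigidified at the origin, so an isomorphism between two of them is unique if it exists.

Let $\Xi$ be the character group of $S_X$ and $\cP$ the Poincar\'e bundle on $B_X\times B_X^\vee$. The extension $X$ is given by a homomorphism $\omega:\Xi\to B_X^\vee(K)$. Its push-out $X_\lambda$ along $\lambda\in\Xi$ is the complement of the zero section in $\cP|_{B_X\times\{\omega(\lambda)\}}$. The isomorphism $\cP^{\otimes k}\cong(k\times1)^*\cP$ induces multiplication by $k$ on $X_\lambda$, and $\cP^{\otimes k}\cong(1\times k)^*\cP$ induces the push-out map $X_\lambda\to X_{k\lambda}$.

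We denote images in $B_X$ by a bar, and the Weil pairing by $\langle\,,\rangle$. For $\sigma\in\Gal_{K_0}$ and $t\in TX$ we have $\sigma t-t\in TS_X$ and
\begin{equation}\label{eq:weil}
\lambda(\sigma t-t)=\pm\langle\bar t,c_{\omega(\lambda)}(\sigma)\rangle,
\end{equation}
with a sign that depends only on conventions. Indeed, an $n$-division point of $\omega(\lambda)$ determines a retraction $X_\lambda[n]\to\mu_n$, and translating it by $\beta\in B_X^\vee[n]$ changes the retraction by the pairing with $\beta$.

Consider the abelian variety and the point
\[
Z:=B_X\times\Hom(\Xi,B_X^\vee),\qquad z:=(\bar P,\omega)\in Z(K).
\]
Let $\cP_\lambda$ be the pull-back of $\cP$ to $Z$ under $(b,\varphi)\mapsto(b,\varphi(\lambda))$. It is symmetric, and the image $P_\lambda\in X_\lambda(K)$ of $P$ is a non-zero element of its fibre at $z$.

Put $U=c_z(\Gal_{K_0})$, and let $L$ be the fixed field of the kernel of $c_z:\Gal_{K_0}\to U$. By \eqref{eq:weil}, the group $\Gal_{K_\infty}$ is the kernel of $c_\omega$ on $\Gal_{K_0}$. So $V(A)$ projects onto $U\cap TB_X$, where $TB_X$ is the first factor of $TZ$, with kernel $V':=c_P(\Gal_L)\subseteq TS_X$. Thus
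\begin{equation}\label{eq:product}
\#\Ent(A)=[TB_X:U\cap TB_X]\cdot[TS_X:V'].
\end{equation}

\subsection{The divisibility index}

Let $Y$ be an abelian variety over $K$ and $y\in Y(K)$. Denote by $\Pic(Y,y)$ the group of isomorphism classes of pairs $(\cL,\eta)$, where $\cL$ is a symmetric line bundle on $Y$ and $\eta$ is a non-zero $K$-rational element of the fibre $\cL_y$. We write it additively. The pairs with $\cL$ trivial form a subgroup isomorphic to $K^\times$.

If $(h,y,m)$ is a lift of $z$, the isomorphism $[m]^*\cP_\lambda\cong\cP_\lambda^{\otimes m^2}$ allows us to define
\[
\xi_\lambda:=(h^*\cP_\lambda,P_\lambda^{\otimes m^2})\in\Pic(Y,y).
\]
The description of the push-out maps shows that $\xi_{k\lambda}=k\xi_\lambda$.

\begin{defi}\label{def:general}
Let $\Lambda'$ be the group of $t\in TS_X$ such that $m^2\lambda(t)\in n\hat\Z(1)$ for every lift $(h,y,m)$ of $z$, every $\lambda\in\Xi$ and every $n\geq1$ with $\xi_\lambda\in n\Pic(Y,y)$. The \emph{divisibility index} of $A$ is
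\[
I_A:=[TB_X:\Lambda(z)\cap TB_X]\cdot[TS_X:\Lambda'].
\]
\end{defi}

\begin{lem}\label{lem:kappa}
For every lift $(h,y,m)$ of $z$ and every $n\geq1$ there is a homomorphism
\[
\kappa:\Pic(Y,y)\longrightarrow\Hom(\Gal_L,\mu_n)
\]
that restricts to the Kummer map on $K^\times$ and sends $\xi_\lambda$ to $m^2\lambda\circ c_P$ modulo $n$. Consequently $V'\subseteq\Lambda'$.
\end{lem}
\begin{proof}
On $\Gal_L$ we have $h\circ c_y=mc_z=0$, so there is $y'\in Y(L)$ with $ny'=y$. Given $(\cL,\eta)$, choose a generator $\eta'$ of $\cL_{y'}$ over $L$. Using $[n]^*\cL\cong\cL^{\otimes n^2}$, write $\eta=u\cdot\eta'^{\otimes n^2}$ with $u\in L^\times$. We let $\kappa(\cL,\eta)$ be the Kummer character of $u$ with values in $\mu_n$. This does not depend on $\eta'$, and it defines a homomorphism extending the Kummer map.

Take $(\cL,\eta)=\xi_\lambda$. The fibre $\cL_y$ is that of $\cP$ at $(m\bar P,\omega(m\lambda))$, and $\eta$ is the point $mP_{m\lambda}$ of $X_{m\lambda}$. Through $\cP^{\otimes n}\cong(1\times n)^*\cP$, the element $\eta'^{\otimes n}$ is a point $P'\in X_{m\lambda}(L)$, and $\eta'^{\otimes n^2}$ is the point $nP'$. Hence
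\[
mP_{m\lambda}=u+nP'\qquad\text{in }X_{m\lambda}(L).
\]
The group $\Gal_L$ acts trivially on $TX_{m\lambda}$. Taking cocycles on it gives $m^2\lambda\circ c_P=c_u+nc_{P'}$. Since $\hat\Z(1)\cap nTX_{m\lambda}=n\hat\Z(1)$, this proves the formula for $\kappa(\xi_\lambda)$. The last assertion holds because $\kappa$ vanishes on $n\Pic(Y,y)$.
\end{proof}

\subsection{Bounding the entanglement group}

\begin{lem}\label{lem:mu}
For every $n\geq1$ the group $H^1(\Gal(L\mid K),\mu_n)$ is killed by $\rho e_0$.
\end{lem}
\begin{proof}
Since $\mu_n$ is a quotient of $TS$, Proposition \ref{prop:kill} shows that $e_0$ kills $H^1(\Gal(K_0\mid K),\mu_n)$. It remains to see that $\rho$ kills every Galois-equivariant homomorphism $U\to\mu_n$.

Fix $\ell$ and choose $\sigma$ with $v_\ell(\Delta_\ell(\sigma))=w_\ell$. As $Z$ is isogenous to a power of $B$, the polynomial $\prod_{i\leq2g}(x-\alpha_i)$ annihilates $\sigma$ on the $\ell$-part of $U$. So the $\ell$-part of the homomorphism is killed by $\prod_{i\leq2g}(\chi_\ell(\sigma)-\alpha_i)$. The map $\alpha\mapsto\chi_\ell(\sigma)/\alpha$ permutes $\alpha_1,\dots,\alpha_{2g}$. Hence this product is a unit times $\prod_{i\leq2g}(\alpha_i-1)$, which divides $\Delta_\ell(\sigma)$.
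\end{proof}

The commutator computation in the next proof is the one underlying the study of deficient points in \cite{ribet,jr,jossen}. We use it modulo $n$, in order to extract a root of a line bundle.

\begin{prop}\label{prop:toric}
We have $e\Lambda'\subseteq V'$.
\end{prop}
\begin{proof}
Let $\lambda\in\Xi$ and $n\geq1$ satisfy $\lambda(V')\subseteq n\hat\Z(1)$. By Pontryagin duality it suffices to show that $e\lambda(\Lambda')\subseteq n\hat\Z(1)$.

For $\sigma,\tau\in\Gal_{K_0}$, the commutator $\gamma=\sigma\tau\sigma^{-1}\tau^{-1}$ lies in $\Gal_L$. Applying $c_P$ to $\sigma\tau=\gamma\tau\sigma$ gives $c_P(\gamma)=(\sigma-1)c_P(\tau)-(\tau-1)c_P(\sigma)$. By \eqref{eq:weil},
\[
\lambda(c_P(\gamma))=\pm\bigl(\langle c_{\bar P}(\tau),c_{\omega(\lambda)}(\sigma)\rangle-\langle c_{\bar P}(\sigma),c_{\omega(\lambda)}(\tau)\rangle\bigr).
\]
Up to sign, this is the value of the Riemann form of $\cP_\lambda$ at $(c_z(\sigma),c_z(\tau))$. That form is therefore divisible by $n$ on $U$, and also on $U+nTZ$.

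By Proposition \ref{prop:descent}(1) there is a lift $(h,y,e_0)$ of $z$ with $h(TY)=U+nTZ$. The Riemann form of $\cL=h^*\cP_\lambda$ is divisible by $n$. So the associated homomorphism $\varphi_{\cL}:Y\to Y^\vee$ equals $n\psi$ for a $K$-homomorphism $\psi$. If $\cP_Y$ is the Poincar\'e bundle of $Y$, then $\mathcal N=(1,\psi)^*\cP_Y$ is symmetric and
\[
\mathcal N^{\otimes n}\cong(1,\varphi_{\cL})^*\cP_Y\cong[2]^*\cL\otimes\cL^{\otimes-2}\cong\cL^{\otimes2}.
\]
It follows that $2\xi_\lambda\equiv a\pmod{n\Pic(Y,y)}$ for some $a\in K^\times$.

By Lemma \ref{lem:kappa} we have $\kappa(a)=2\kappa(\xi_\lambda)=0$. This means that the class of $a$ in $K^\times/K^{\times n}=H^1(\Gal_K,\mu_n)$ lies in $H^1(\Gal(L\mid K),\mu_n)$. Lemma \ref{lem:mu} now yields $\xi_{2\rho e_0\lambda}\in n\Pic(Y,y)$. By the definition of $\Lambda'$ we get $2\rho e_0^3\lambda(\Lambda')\subseteq n\hat\Z(1)$, and $2\rho e_0^3$ divides $e$.
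\end{proof}

\begin{thm}\label{thm:general}
For every commutative connected algebraic group $G$ over $K$, we have $\delta(A)=k\,I_A$ for a positive divisor $k$ of $e^{rs}$.
\end{thm}
\begin{proof}
The almost split case was settled in Section \ref{sec:split}. Otherwise, Proposition \ref{prop:descent}(2) applied to $z$, Lemma \ref{lem:kappa} and Proposition \ref{prop:toric} give
\[
e(\Lambda(z)\cap TB_X)\subseteq U\cap TB_X\subseteq\Lambda(z)\cap TB_X,\qquad e\Lambda'\subseteq V'\subseteq\Lambda' .
\]
The $\hat\Z$-ranks of $TB_X$ and $TS_X$ add up to $rs$. We conclude by \eqref{eq:product} and Lemma \ref{lem:lcm}.
\end{proof}

\section{Elliptic curves}\label{sec:elliptic}

\subsection{The torsion representation}

An elliptic curve can have multiplicative reduction at all places of small norm, so Lemma \ref{lem:frob} does not give uniformity. We use instead the theorem of Merel \cite{merel}, in the effective form due to Parent \cite{parent}: the order of a torsion point of an elliptic curve over a number field is at most an effectively computable function of the degree of the field. The last step of the proof below, which turns a congruence into a torsion point on an isogenous curve, is in the spirit of Katz \cite{katz}.

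For $j\geq1$ and a $2\times2$ matrix $\sigma$ with eigenvalues $\alpha,\beta$, put
\[
D_j(\sigma):=(\alpha^j-1)(\beta^j-1)\cdot(\alpha^j\beta^j-1)\cdot(\alpha^2-\beta)(\beta^2-\alpha).
\]

\begin{prop}\label{prop:element}
Given $d,j\geq1$, there is an effectively computable integer $C\geq1$ with the following property. For every elliptic curve $E$ over a number field $K$ of degree at most $d$ and every prime $\ell$, some $\sigma\in\Gal_K$ acting on $T_\ell E$ satisfies $v_\ell(D_j(\sigma))\leq v_\ell(C)$.
\end{prop}
\begin{proof}
In this proof $O(1)$ stands for a quantity at most $v_\ell(C')$, where $C'$ is an effectively computable positive integer depending only on $d$ and $j$. Let $w$ be an integer such that $v_\ell(D_j(\sigma))\geq w$ for all $\sigma$. We must show that $w\leq O(1)$.

Choose a place $v\nmid\ell$ above $2$ or $3$. Its norm $q_v$ is at most $3^d$. If $E$ has potentially good reduction at $v$ and $\sigma$ is a Frobenius element, then $|\alpha|=|\beta|=\sqrt{q_v}$. So $D_j(\sigma)$ is a non-zero integer of bounded size, and we are done.

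Otherwise $E$ is, at $v$, a twist of a Tate curve by a character of order at most $2$. The square $F$ of a Frobenius element then has eigenvalues $1$ and $t=q_v^2$. Choose a basis $u_1,u_2$ of $T_\ell E\otimes\Q$ in which $F=\diag(1,t)$, and write
\[
\sigma=\begin{pmatrix}a_\sigma&b_\sigma\\ b'_\sigma&a'_\sigma\end{pmatrix}.
\]
For $f\in\Q_\ell[x]$ let $v_\ell(f)$ be the least valuation of a coefficient; this is additive on products. Suppose that $\deg f\leq2j+3$ and that $v_\ell(f(t^i))\geq w'$ for all $i\geq0$. Inverting a Vandermonde matrix shows that
\begin{equation}\label{eq:interp}
v_\ell(f)\geq w'-O(1).
\end{equation}

Fix $\sigma$, drop it from the subscripts, and let $\chi=\det\sigma\in\Z_\ell^\times$. The polynomial $f(x)=D_j(\sigma\diag(1,x))$ has degree at most $2j+3$, and $f(t^i)=D_j(\sigma F^i)$. It is the product of
\begin{align*}
f_1&=\det\bigl((\sigma\diag(1,x))^j-1\bigr),\qquad f_2=\chi^jx^j-1,\\
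f_3&=\chi^2x^2+\chi x+3\chi x(a+a'x)-(a+a'x)^3 .
\end{align*}
The constant term of $f_1$ is $1-a^j$, and $v_\ell(f_2)=0$. The coefficients of $1$, $x^3$ and $x$ in $f_3$ are $-a^3$, $-a'^3$ and $\chi+3\chi a-3a^2a'$. They cannot all have positive valuation, so $v_\ell(f_3)\leq0$. From \eqref{eq:interp} we deduce that
\[
v_\ell(a_\sigma^j-1)\geq v_\ell(f)\geq w-O(1)\qquad\text{for all }\sigma .
\]
We may assume that the right-hand side is positive, so every $a_\sigma$ is a unit.

Next, $a_{\sigma F^i\tau}=a_\sigma a_\tau+t^ib_\sigma b'_\tau$. So \eqref{eq:interp} applies to $(a_\sigma a_\tau+xb_\sigma b'_\tau)^j-1$, whose linear coefficient is a unit times $jb_\sigma b'_\tau$. We obtain an integer $k\geq w-O(1)$, which we may again assume positive, such that
\[
a_\sigma^j\equiv1,\qquad a_{\sigma\tau}\equiv a_\sigma a_\tau\pmod{\ell^k}\qquad\text{for all }\sigma,\tau .
\]
Thus $\sigma\mapsto a_\sigma$ is a character with values in the $j$-torsion of $(\Z/\ell^k\Z)^\times$. It becomes trivial over an extension $K'\mid K$ of degree at most $2j$.

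Let $\Omega$ be the lattice spanned by the Galois orbit of $u_1$ and by $\ell^iT_\ell E$, with $i$ large. The first coordinate defines a surjection $\Omega\to\Z/\ell^k\Z$, which is equivariant if $\sigma$ acts on the target by $a_\sigma$. Its kernel $\Omega'$ is a Galois-stable lattice, so it is isomorphic to $T_\ell E'$ for a curve $E'$ isogenous to $E$ over $K$. The group $\Omega/\Omega'\subseteq E'[\ell^\infty]$ is generated by a $K'$-rational point of order $\ell^k$. By the theorem of Merel and Parent, $\ell^k$ is effectively bounded in terms of $2jd$. Hence $k\leq O(1)$, and so $w\leq O(1)$.
\end{proof}

\subsection{The divisibility index}

The use of complex conjugation in the next proof follows \cite{uniform}.

\begin{prop}\label{prop:ellindex}
Let $G=E$ be an elliptic curve with $\End_K(E)=\Z$.
\begin{enumerate}[(1)]
\item If $E[\ell]$ is absolutely irreducible, then $v_\ell(I_A)=2v_\ell([A':A])$.
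\item If $r=1$ or $K$ has a real place, then $I_A$ divides $[A':A]^2(8m_E)^{2r}$.
\end{enumerate}
\end{prop}
\begin{proof}
The index $I_A$ is finite by Theorem \ref{thm:general} and \cite[Theorem 1.2]{tronto}. Let $R\subseteq\End(T_\ell E)$ be the $\Z_\ell$-algebra spanned by $\Gal_K$. In case (1) we have $R=\End(T_\ell E)$, by Burnside's theorem and Nakayama's lemma, and Proposition \ref{prop:compare} applies with $N=1$.

Suppose that $r=1$, and write $P=iP_0$ modulo torsion, where $P_0$ generates $A'$ and $i=[A':A]$. Given a lift $(h,y,m)$ of $P$, write $h=kh_0$ with $h_0$ cyclic. Since $kh_0(y)=miP_0$ modulo torsion, $k$ divides $mi$. Since $\deg h_0$ divides $m_E$, we get $mi\,m_ETE\subseteq h(TY)$. So $\Lambda(P)$ contains $i\,m_ETE$, as required.

Finally, suppose that $K$ has a real place, and let $\iota\in R$ be a complex conjugation. Choose primitive eigenvectors $u_\pm\in T_\ell E$ with eigenvalues $\pm1$; their span contains $2T_\ell E$. Write $(1-\iota)\sigma u_+=\gamma_\sigma u_-$. If $\ell^k$ divides every $\gamma_\sigma$, then the line spanned by $u_+$ is stable modulo $\ell^{k-v_\ell(2)}$. Hence some $\gamma_\sigma$ divides $2m_E$. The element $(1-\iota)\sigma(1+\iota)\in R$ sends $u_+$ to $2\gamma_\sigma u_-$ and $u_-$ to $0$. By symmetry, and since $1\pm\iota\in R$, the algebra $R$ contains $4m_E$ times each of the four matrix units of the basis $u_+,u_-$. So $R\supseteq8m_E\End(T_\ell E)$, and we apply Proposition \ref{prop:compare}.
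\end{proof}

\subsection{Uniformity in the degree}

\begin{thm}\label{thm:uniform}
Let $G$ be a commutative connected algebraic group over a number field of degree at most $d$. Suppose that $B$ is isogenous over $\Kbar$ to a power of an elliptic curve, or that $B$ has potentially good reduction everywhere. Then $e$ divides an effectively computable integer that depends only on $s$ and $d$.
\end{thm}
\begin{proof}
It is enough to bound $\rho$. A finite subgroup of $\GL_s(\Z)$ injects into $\GL_s(\F_3)$, so $[K_S:\Q]$ is bounded in terms of $s$ and $d$. In the second case we conclude by Lemma \ref{lem:frob}, using places above $2$ and $3$.

In the first case, let $K'=K_S(B[3])$, a field of bounded degree. All endomorphisms of $B$ are defined over $K'$ \cite{silverberg}, so $B$ is $K'$-isogenous to a power of an elliptic curve $E$ over $K'$. Let $\sigma\in\Gal_{K'}$ have eigenvalues $\alpha,\beta$ on $T_\ell E$. Then every $\alpha_i$ is one of $\alpha,\beta,\alpha\beta$, and every root of $Q_\sigma$ is one of $1,\alpha/\beta,\beta/\alpha$. Up to a unit, $\Delta_\ell(\sigma)$ is therefore a product of at most $s(s^2+s+1)$ factors of the forms
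\[
\alpha^k-1,\qquad\beta^k-1,\qquad(\alpha\beta)^k-1,\qquad\alpha^2-\beta,\qquad\beta^2-\alpha,
\]
with $1\leq k\leq\max(s,2)$. Each of them divides $D_j(\sigma)$ for $j=2\cdot s!$. Proposition \ref{prop:element}, applied to $E$ over $K'$, shows that $\rho$ divides $C^{s(s^2+s+1)}$.
\end{proof}

Theorem \ref{thm:C} follows from Theorems \ref{thm:A} and \ref{thm:B} and Proposition \ref{prop:ellindex}, on taking for $C(d)$ eight times the integer of Theorem \ref{thm:uniform} for $s=2$. We can now say exactly what is needed to extend \cite[Theorem 1.3]{tronto} in rank one, with its original parameter $d_A$, to other number fields.

\begin{cor}\label{cor:equiv}
Let $\mathcal K$ be a set of number fields of bounded degree, and consider all elliptic curves $E$ over fields $K\in\mathcal K$ with $\End_K(E)=\Z$. The following are equivalent:
\begin{enumerate}[(1)]
\item there is an integer $C\geq1$ such that $\delta(A)$ divides $(d_AC)^2$ for every such $E$, every free subgroup $A\subseteq E(K)$ of rank one and every $d_A\geq1$ with $d_AA'\subseteq A$;
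\item the degrees of the cyclic $K$-isogenies between these curves are bounded.
\end{enumerate}
\end{cor}
\begin{proof}
Theorem \ref{thm:C}(b) shows that (2) implies (1). Assume (1), and let $\varphi:E_1\to E_2$ be a cyclic $K$-isogeny of degree $m$. After a quadratic twist we may assume that $E_1(K)$ is infinite. Indeed, a point of $E_1$ whose $x$-coordinate lies in $K$ and has large height is not torsion, and it is rational on a twist.

Choose $P_1\in E_1(K)$ and $P_2\in E_2(K)$, both primitive modulo torsion, with $\varphi(P_1)=k_1P_2$ modulo torsion and $k_1\geq1$. Then $\varphi^\vee(P_2)=k_2P_1$ modulo torsion, where $k_1k_2=m$. The map $TE_1\to TE_2/k_1TE_2$ induced by $\varphi$ vanishes on $V(\Z P_1)$. Its image has order $k_1$, because $\varphi$ is cyclic. By Lemma \ref{lem:lcm}, $k_1$ divides $\delta(\Z P_1)$, which divides $C^2$. The same holds for $k_2$, so $m$ divides $C^4$.
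\end{proof}

\begin{rem}\label{rem:open}
One would like Theorem \ref{thm:uniform} to hold with no assumption on $B$. However, $\#B(K)[\ell^\infty]$ divides $\det(\sigma-1\mid T_\ell B)$ for every $\sigma$, so $\#B(K)_{\tors}$ divides $\rho$. Bounding our constant $e$ in terms of $s$ and $d$ for all $G$ would therefore prove the uniform boundedness conjecture for the torsion of abelian varieties.
\end{rem}

\end{document}
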